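\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
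\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}

\title{Cauchy's Determinant and Schur's Pfaffian\\ in Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ishikawa, Okada, Tagawa and Zeng evaluated Cauchy-type determinants and Schur-type Pfaffians by means of generalized Vandermonde determinants with two blocks of columns. We extend their identities to more blocks, so that the scalar parameters become matrices. For example, $\Pf\left(\det(X_j-X_i)/(x_j-x_i)\right)$ is a block Vandermonde determinant divided by the difference product, for arbitrary $2\times2$ matrices $X_i$. There are versions for Kronecker products of any size and for quadratic forms in any dimension. They all come from one factorization theorem, valid for every reductive group and every representation, in which the exponents are Dynkin indices and cannot be improved. As an application, we obtain a Pfaffian formula for skew Schur functions.
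\end{abstract}

\noindent{\bf Keywords} : Pfaffian, Cauchy's determinant, generalized Vandermonde determinant, Dynkin index, skew Schur functions.

\section{Introduction}

Put $\Delta(\bx)=\prod_{i<j}(x_j-x_i)$. Much of the literature on special determinants and Pfaffians starts from the evaluations of Cauchy and Schur,
\begin{equation}
\det\left(\frac1{x_i+y_j}\right)_{1\le i,j\le n}=\frac{\Delta(\bx)\Delta(\by)}{\prod_{i,j}(x_i+y_j)},
\qquad
\Pf\left(\frac{x_j-x_i}{x_j+x_i}\right)_{1\le i,j\le 2n}=\prod_{i<j}\frac{x_j-x_i}{x_j+x_i}.
\label{cauchy}
\end{equation}
Okada \cite{O1} generalized both. His Pfaffian identity is
\begin{equation}
\Pf\left(\frac{(a_j-a_i)(b_j-b_i)}{x_j-x_i}\right)_{1\le i,j\le 2n}
=\frac{\det V(\bx;\ba)\det V(\bx;\bb)}{\Delta(\bx)},
\label{okada}
\end{equation}
where $V(\bx;\ba)$ has $i$th row $(1,a_i,x_i,a_ix_i,\dots,x_i^{n-1},a_ix_i^{n-1})$. Ishikawa, Okada, Tagawa and Zeng \cite[Theorem~1.1]{IOTZ} proved four more general identities, two determinants and two Pfaffians, whose entries are themselves generalized Vandermonde determinants. See \cite{O2} for an elliptic analogue, \cite{L} for an approach through the symmetric group, and \cite{SV} for an application to spinor varieties. In all these works the Vandermonde matrices have two blocks of columns.

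We remove this restriction. Let $\bx=(x_1,\dots,x_M)$, and let $\bA=(A_1,\dots,A_M)$ be a list of matrices with $r$ columns each. Let $e_1,\dots,e_r$ be the unit column vectors. For $p=(p_1,\dots,p_r)\in\N^r$, where $\N=\{0,1,\dots\}$, let $V^p(\bx;\bA)$ be the matrix whose $i$th block of rows has the columns
$$
x_i^l\,A_ie_k\qquad(1\le k\le r,\ 0\le l<p_k),
$$
ordered by increasing $l-p_k$, and then by $k$. For even $r$ and $p\in\N^{r/2}$, let $W^p(\bx;\bA)$ be the matrix whose $i$th block of rows has the columns
$$
A_i\bigl(x_i^le_{2k-1}+x_i^{p_k-1-l}e_{2k}\bigr)\qquad(1\le k\le r/2,\ 0\le l<p_k),
$$
ordered by decreasing $\min(l,p_k-1-l)$, then by $k$, then by $l$. We write $|p|=\sum p_k$ and $p+n=(p_1+n,p_2+n,\dots)$, and we abbreviate $V^{(n,\dots,n)}$ to $V^n$. For a square matrix $X$ we put $\widehat X=(I,X)$. Thus $V^n(\bx;\widehat{\boldsymbol X})$ has $i$th block of rows
$$
\bigl(I,\ X_i,\ x_iI,\ x_iX_i,\ \dots,\ x_i^{n-1}I,\ x_i^{n-1}X_i\bigr).
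$$
In a matrix with denominators $x_j-x_i$, the entries or blocks with $i=j$ are understood to be zero.

Our first theorem consists of the following identities.

\begin{theorem}\label{thm:main}
Let $n$ be a positive integer. In (a) and (b), let $p\in\N^r$, let $\bz=(z_1,\dots,z_{|p|})$, and let $\bc=(c_1,\dots,c_{|p|})$ be a list of row vectors of length $r$.
\begin{enumerate}
\item[(a)] Let $r\ge2$. For row vectors $a_1,\dots,a_n$ of length $r$ and $(r-1)\times r$ matrices $B_1,\dots,B_n$, we have
\begin{multline}
\det\left(\frac{\det V^{p+1}(\bz,x_i,y_j;\bc,a_i,B_j)}{y_j-x_i}\right)_{1\le i,j\le n}
=\frac{(-1)^{\binom n2}\det V^p(\bz;\bc)^{n-1}}{\Delta(\by)^{r-2}\prod_{i,j}(y_j-x_i)}\\
\times\det V^{p+n}(\bz,x_1,y_1,\dots,x_n,y_n;\bc,a_1,B_1,\dots,a_n,B_n).
\label{main-a}
\end{multline}
\item[(b)] Let $r=4$. For $2\times4$ matrices $A_1,\dots,A_{2n}$, we have
\begin{multline}
\Pf\left(\frac{\det V^{p+1}(\bz,x_i,x_j;\bc,A_i,A_j)}{x_j-x_i}\right)_{1\le i,j\le2n}\\
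=\frac{\det V^p(\bz;\bc)^{n-1}\det V^{p+n}(\bz,\bx;\bc,\bA)}{\Delta(\bx)}.
\label{main-b}
\end{multline}
\item[(c)] Let $r$ be even and $p\in\N^{r/2}$. Then (a) and (b) remain true if $V^p$, $V^{p+1}$, $V^{p+n}$ are replaced by $W^p$, $W^{p+2}$, $W^{p+2n}$, and each difference $v-u$ in the denominators, including those in $\Delta$, is replaced by $(v-u)(1-uv)$.
\item[(d)] Let $n',r,s$ be positive integers and $M=n+n'$. For $1\le i\le M$, let $g_i\in\SL_r$, let $A_i$ consist of the first $m_i$ rows of $g_i^{-1}$, and let $A_i^\perp$ consist of the last $r-m_i$ columns of $g_i$. Define $B_i$ and $B_i^\perp$ in the same way from $h_i\in\SL_s$ and an integer $l_i$. If $\sum m_i=nr$ and $\sum l_i=n's$, then
\begin{equation}
\det\left(\frac{A_iA_j^\perp\otimes B_iB_j^\perp}{x_j-x_i}\right)_{1\le i,j\le M}
=\pm\prod_{i<j}(x_j-x_i)^{e_{ij}}\det V^n(\bx;\bA)^s\det V^{n'}(\bx;\bB)^r,
\label{main-d}
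\end{equation}
where $e_{ij}=(r-m_i)(s-l_j)+(r-m_j)(s-l_i)-rs$, and the sign depends only on the integers involved. For symmetric matrices $X_i$ of order $m$ and $Y_i$ of order $l$, we have
\begin{equation}
\Pf\left(\frac{(X_j-X_i)\otimes(Y_j-Y_i)}{x_j-x_i}\right)_{1\le i,j\le2n}
=(-1)^{n\binom{ml}2}\frac{\det V^n(\bx;\widehat{\boldsymbol X})^l\det V^n(\bx;\widehat{\boldsymbol Y})^m}{\Delta(\bx)^{ml}}.
\label{main-d2}
\end{equation}
\item[(e)] Let $q$ be a nondegenerate quadratic form on $\C^N$, $N\ge3$. Let $\Gamma,\Gamma'$ be $m\times m$ matrices of linear forms with $\Gamma(u)\Gamma'(u)=q(u)I$, scaled so that $\det\Gamma=q^{m/2}$. For $u_1,\dots,u_{2n}\in\C^N$ and $X_i=\Gamma(u_i)$, we have
\begin{equation}
\left(\Delta(\bx)\Pf\left(\frac{q(u_j-u_i)}{x_j-x_i}\right)_{1\le i,j\le2n}\right)^{m/2}=\det V^n(\bx;\widehat{\boldsymbol X}).
\label{main-e}
\end{equation}
\end{enumerate}
\end{theorem}

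In (e), $m$ is even and the scaling is possible because $q$ is irreducible. Pairs $(\Gamma,\Gamma')$ exist for every $N$; they are provided by Clifford modules.

Up to the order of rows and columns, the two determinant identities of \cite[Theorem~1.1]{IOTZ} are the case $r=2$ of (a) and (c). Their two Pfaffian identities are the case of (b) and (c) in which
$$
A_i=\begin{pmatrix}1&a_i&0&0\\0&0&1&b_i\end{pmatrix}
$$
and each $c_t$ has the form $(1,*,0,0)$ or $(0,0,1,*)$. Each four-block determinant then splits into a product of two. The simplest instance of (b) which does not split is
\begin{equation}
\Pf\left(\frac{\det(X_j-X_i)}{x_j-x_i}\right)_{1\le i,j\le2n}=\frac{\det V^n(\bx;\widehat{\boldsymbol X})}{\Delta(\bx)}
\label{twobytwo}
\end{equation}
for arbitrary $2\times2$ matrices $X_i$. Diagonal matrices give back (\ref{okada}). There is no formula like (\ref{twobytwo}) for arbitrary matrices of order $m\ge3$ (Remark~\ref{rem:limit}), so larger orders need either block entries, as in (d), or a restriction on the matrices, as in (e).

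The identities above belong to particular representations of classical groups. Our second theorem treats all groups and all representations.

Let $G$ be a connected reductive group over $\C$ whose derived group $G'=\prod_\sigma G_\sigma$ is simply connected, with simple factors $G_\sigma$. Fix a maximal torus, cocharacters $\lambda_1,\dots,\lambda_M$ of it with $\sum\lambda_i=0$, and distinct complex numbers $x_1,\dots,x_M$. Let $\rho$ be a finite-dimensional rational representation of $G$, with a basis of weight vectors $e_a$ of weights $\mu_a$. Put
$$
k_{ia}=\langle\mu_a,\lambda_i\rangle,\qquad
d_\sigma(\rho)=\frac12\sum_a\langle\mu_a,\beta^\vee\rangle^2,
$$
where $\beta$ is any long root of $G_\sigma$. (In the simply laced case all roots are long.) The integer $d_\sigma(\rho)$ is the Dynkin index.

For $\bg=(g_1,\dots,g_M)\in(G')^M$, we define a square matrix $C_\rho(\bx;\bg)$. Its rows are indexed by the triples $(i,a,s)$ with $0\le s<k_{ia}$, and its columns by the triples $(j,b,t)$ with $0\le t<-k_{jb}$. The entry is $0$ if $i=j$, and otherwise it is
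\begin{equation}
\rho(g_i^{-1}g_j)_{ab}\cdot\frac1{s!\,t!}\,\frac{\partial^{s+t}}{\partial x_i^s\,\partial x_j^t}\,\frac1{x_i-x_j}.
\label{entry}
\end{equation}

\begin{theorem}\label{thm:general}
There are regular functions $\Theta_\sigma$ on $G_\sigma^M$, equal to $1$ at the identity, which depend on the $x_i$ and $\lambda_i$ but not on $\rho$, and which have the following properties.
\begin{enumerate}
\item[(a)] For every $\rho$, we have
\begin{equation}
\det C_\rho(\bx;\bg)=\pm\prod_{i<j}(x_j-x_i)^{\sum_ak_{ia}k_{ja}}\prod_\sigma\Theta_\sigma(\bg)^{d_\sigma(\rho)},
\label{general}
\end{equation}
with a sign independent of $\bx$ and $\bg$.
\item[(b)] If $\rho$ preserves a nondegenerate symmetric bilinear form, then $C_\rho$ is skew-symmetric for a suitable basis and order of the columns. All exponents in (\ref{general}) are then even, and halving them gives the formula for $\Pf C_\rho$.
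\item[(c)] Suppose that for each $\sigma$ some root of $G_\sigma$ is nonzero on some $\lambda_i$. Then a finite product $\prod_\rho(\det C_\rho)^{n_\rho}$ with integer exponents is independent of $\bg$ if and only if $\sum_\rho n_\rho d_\sigma(\rho)=0$ for all $\sigma$. Moreover, if $\langle\beta,\lambda_i\rangle=1$ for some $i$ and some long root $\beta$ of $G_\sigma$, then $\Theta_\sigma$ is not a proper power.
\end{enumerate}
\end{theorem}

For $G=\GL_1$ we obtain Cauchy's determinant. The product of two determinants in (\ref{okada}) comes from the two simple factors of $\GL_2\times\GL_2$, acting on $\C^2\otimes\C^2$. For the adjoint representation of $E_8$, the determinant is a product of differences times a $60$th power. Part (c) says that there are no further multiplicative relations among these determinants, and that the exponents are best possible.

The matrix $C_\rho$ is a characteristic matrix in the sense of Jimbo and Miwa \cite{JM}; see \cite[Section~2]{BC} for the general form of such matrices. The role of the Dynkin index is known in geometry. On the stack of bundles for a simple, simply connected group, the determinant line bundle of $\rho$ is the $d(\rho)$th power of a generator of the Picard group, and it has a Pfaffian square root if $\rho$ is orthogonal \cite{F1,KNR,LS,F2}. Compare also \cite{CW} for tau functions. We claim no novelty for this principle. Theorem~\ref{thm:general} is an explicit finite form of it on the projective line, and could also be approached through those results. Our proof does not use them; it is an induction on words, in the spirit of the Bott--Samelson construction. The case $p=0$ of (\ref{main-a}) is a Loewner-type evaluation of a kind familiar in rational interpolation. We have not found (\ref{main-b})--(\ref{twobytwo}) in the literature.

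The plan of the paper is the following. In Section~2 we prove Theorem~\ref{thm:general}. In Section~3 we identify $\Theta_\sigma$ with a generalized Vandermonde determinant or a Pfaffian, and deduce Theorem~\ref{thm:main}. Section~4 contains the application to skew Schur functions.

We use the usual sign convention for Pfaffians, so that $\Pf(a_{ij})_{1\le i,j\le4}=a_{12}a_{34}-a_{13}a_{24}+a_{14}a_{23}$.

\section{Proof of the identity (\ref{general}) and of Theorem~\ref{thm:general}}

We first replace $\det C_\rho$ by an ideal, which is defined for arbitrary loops in $G$. Then we find how this ideal changes when a loop is multiplied by one root element, and proceed by induction.

For a root $\alpha$, let $u_\alpha(y)$, $u_{-\alpha}(y)$ and $y^{\alpha^\vee}$ be the images of
$\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)$ and $\diag(y,y^{-1})$
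under the corresponding homomorphism $\SL_2\to G'$. Matrix multiplication gives
\begin{align}
u_{-\alpha}(y)u_\alpha(y')&=u_\alpha(y'/D)\,D^{-\alpha^\vee}u_{-\alpha}(y/D),\qquad D=1+yy',\label{gauss}\\
y^{\alpha^\vee}&=u_\alpha(y)u_{-\alpha}(-1/y)u_\alpha(y)\,u_\alpha(-1)u_{-\alpha}(1)u_\alpha(-1).\label{torus}
\end{align}

Let $\cV$ be the space of $\rho$, and let $R$ be an integral domain containing $\C$. Put $\zeta_i=x-x_i$ and $\cO_R=R[\zeta_1^{-1},\dots,\zeta_M^{-1}]$. This is the ring of rational functions of $x$ that are regular away from the $x_i$, including at $\infty$. Put
$$
\cH=\bigoplus_i\cV\otimes R((\zeta_i)),\qquad\cH_+=\bigoplus_i\cV\otimes R[[\zeta_i]].
$$
Let $\cH_-$ consist of the elements of $\cV\otimes\cO_R$ that vanish at $\infty$, embedded in $\cH$ by Laurent expansion. By partial fractions, $\cH=\cH_+\oplus\cH_-$.

For $\gamma=(\gamma_1,\dots,\gamma_M)$ with $\gamma_i\in G(R((\zeta_i)))$, we put
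$$
\cL=\rho(\gamma)\cH_+,\qquad\cN_\rho(\gamma)=\cH/(\cH_-+\cL).
$$
If $N$ is so large that $\zeta^N\cH_+\subset\cL\subset\zeta^{-N}\cH_+$, then $\cN_\rho(\gamma)$ is the cokernel of
\begin{equation}
\cH_-\cap\zeta^{-N}\cH_+\longrightarrow\zeta^{-N}\cH_+/\cL .
\label{presentation}
\end{equation}
Let $I_\rho(\gamma)\subset R$ be its zeroth Fitting ideal. Recall that this ideal is generated by the maximal minors of any presentation matrix, and that it commutes with base change \cite[Section~20.2]{E}.

\begin{lemma}\label{lem:ideal}
\begin{enumerate}
\item[(1)] The formation of $I_\rho(\gamma)$ commutes with homomorphisms $R\to R'$.
\item[(2)] The ideal does not change if each $\gamma_i$ is replaced by $\Phi\gamma_ih_i$, where $\Phi\in G(\cO_R)$ and $h_i\in G(R[[\zeta_i]])$.
\item[(3)] If $R$ is a polynomial ring over $\C$ and $\gamma_i\in\zeta_i^{\lambda_i}G'(R((\zeta_i)))$, then $I_\rho(\gamma)$ is principal.
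\item[(4)] If $\gamma_i=g_i\zeta_i^{\lambda_i}$ with $g_i\in G'(R)$, then $I_\rho(\gamma)$ is generated by $\det C_\rho(\bx;\bg)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $\cN_\rho(\gamma)$ is the quotient of the finite free module $\zeta^{-N}\cH_+/\zeta^N\cH_+$ by the vectors $\rho(\gamma_i)e_a\zeta_i^l$ $(0\le l<2N)$ and $e_a(x-x_i)^{-l}$ $(1\le l\le N)$. This presentation commutes with base change.

(2) The elements $h_i$ preserve $\cH_+$, and $\rho(\Phi)$ is an automorphism of $\cH$ which preserves $\cH_-$.

(3) The source of (\ref{presentation}) is free of rank $MN\dim\cV$. The target is the kernel of the surjection $\cH/\cL\to\cH/\zeta^{-N}\cH_+$ between free modules, so it is projective. Its rank is
$$
MN\dim\cV+\sum_i\operatorname{ord}\det\rho(\gamma_i)=MN\dim\cV+\sum_{i,a}k_{ia}=MN\dim\cV .
$$
Hence $I_\rho(\gamma)$ is locally generated by one determinant. A locally principal ideal of a polynomial ring is principal.

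(4) Put $\cL^+=\cL+\cH_+$. Since $\cH=\cH_-+\cL^+$, the module $\cN_\rho(\gamma)$ is the cokernel of $\cH_-\cap\cL^+\to\cL^+/\cL$. The source and the target have the bases
$$
\rho(g_j)e_b\,(x-x_j)^{-t-1}\quad(0\le t<-k_{jb}),\qquad
\rho(g_i)e_a\,\zeta_i^s\quad(0\le s<k_{ia}).
$$
Expanding an element of the first basis at $x_i$, $i\ne j$, gives the coefficient (\ref{entry}). Its expansion at $x_j$ lies in $\cL$. So the matrix of the map is $C_\rho(\bx;\bg)$.
\end{proof}

The Dynkin index enters through the next lemma.

\begin{lemma}\label{lem:rank-one}
Let $F\supset\C$ be a field, $t$ an indeterminate, and $\beta$ a long root of $G_\sigma$.
\begin{enumerate}
\item[(1)] For each $h\in G(F[[\zeta]])$ there is $\eta\in F$ such that
$$
h\,u_\beta(t/\zeta)\in h(0)\,u_{-\beta}(\eta\zeta)\,u_\beta(t/\zeta)\,G(F[t][[\zeta]]).
$$
\item[(2)] Let $\eta\in F$ and $R=F[t]$. Suppose that $\gamma_i=u_{-\beta}(\eta\zeta_i)u_\beta(t/\zeta_i)$ for one index $i$, and $\gamma_j=1$ for $j\ne i$. Then $I_\rho(\gamma)$ is generated by $(1+\eta t)^{d_\sigma(\rho)}$.
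\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathfrak g$ be the Lie algebra of $G$, and write $u_\beta(y)=\exp(yX)$. An element of $G(F[[\zeta]])$ congruent to $1$ modulo $\zeta$ is the exponential of a series in $\zeta\,\mathfrak g\otimes F[[\zeta]]$. So we can choose $\eta$ such that
$$
h=h(0)\,u_{-\beta}(\eta\zeta)\exp Y,\qquad Y=\zeta Y_1+\zeta^2Y_2+\cdots,
$$
where $Y_1$ has no component in $\mathfrak g_{-\beta}$. As $\beta$ is long, $|\langle\alpha,\beta^\vee\rangle|\le1$ for all roots $\alpha\ne\pm\beta$. Hence $(\ad X)^3=0$, and $(\ad X)^2$ kills every weight space except $\mathfrak g_{-\beta}$. It follows that
$$
Y'=\exp(-t\zeta^{-1}\ad X)Y=Y-t\zeta^{-1}[X,Y]+\tfrac12t^2\zeta^{-2}[X,[X,Y]]
$$
contains no negative power of $\zeta$. In every representation, the series $\exp Y'=u_\beta(-t/\zeta)(\exp Y)u_\beta(t/\zeta)$ converges $\zeta$-adically and contains no negative power of $\zeta$. So it belongs to $G(F[t][[\zeta]])$.

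(2) Write $\zeta=\zeta_i$, and let $\cV$ stand for $\cV\otimes R$. Since $\gamma_j=1$ for $j\neq i$, and $\gamma_i^{\pm1}$ are Laurent polynomials, we have
$$
\cN_\rho(\gamma)\cong\cV[\zeta,\zeta^{-1}]\big/\bigl(\zeta^{-1}\cV[\zeta^{-1}]+\rho(\gamma_i)\cV[\zeta]\bigr).
$$
Let $\cV_w$ be the weight space of $\beta^\vee$ of weight $w$, and give $\cV_w\zeta^l$ the degree $w+2l$. The operator $\rho(\gamma_i)$ preserves this degree. Setting $\zeta=1$ identifies the part of degree $m$ with $\bigoplus_{w\equiv m\,(2)}\cV_w$, and its intersection with $\cV[\zeta]$ with
$$
\cV_{\le m}=\bigoplus_{w\le m,\ w\equiv m\,(2)}\cV_w .
$$
Therefore $\cN_\rho(\gamma)$ is the direct sum over $m$ of the cokernels of the principal submatrices of $\rho(u_{-\beta}(\eta)u_\beta(t))$ corresponding to $\cV_{\le m}$.

By the triangular factorization (\ref{gauss}), the $m$th submatrix has determinant $(1+\eta t)^{f(m)}$, where
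$$
f(m)=-\sum_{w\le m,\ w\equiv m\,(2)}w\operatorname{rank}\cV_w .
$$
This number is zero for large $|m|$. An irreducible $\SL_2$-summand of highest weight $\nu$ contributes
$$
\sum_{j=1}^{\nu}j(\nu+1-j)=\frac12\sum_{j=0}^{\nu}(\nu-2j)^2
$$
to $\sum_mf(m)$. Hence $\sum_mf(m)=d_\sigma(\rho)$.
\end{proof}

By a \emph{letter} we mean a loop $u_\alpha(t\zeta^l)$, where either $l\ge0$, or $l=-1$ and $\alpha$ is long. We call $t$ its coefficient. We write $\ad_\sigma$ for the adjoint action of $G$ on the Lie algebra of $G_\sigma$. Its index is positive for $\sigma$ and zero for the other factors.

\begin{prop}\label{prop:word}
Suppose that each $\gamma_i$ is $\zeta_i^{\lambda_i}$ times a product of letters in $\zeta_i$, and that the coefficients of all these letters are independent indeterminates. Let $R$ be the polynomial ring that they generate over $\C$. Then there are $\theta_\sigma\in R$ such that, for every $\rho$, the ideal $I_\rho(\gamma)$ is generated by $\prod_\sigma\theta_\sigma^{d_\sigma(\rho)}$.
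\end{prop}

\begin{proof}
Let $F$ be the field of fractions of $R$. We use induction on the total number of letters, and prove at the same time that there is $\Phi\in G(\cO_F)$ with $\Phi^{-1}\gamma_i\in G(F[[\zeta_i]])$ for all $i$.

If there are no letters, we take $\Phi=\prod_i(x-x_i)^{\lambda_i}$, which lies in $G(\cO_\C)$ because $\sum\lambda_i=0$. By Lemma~\ref{lem:ideal}(2), $I_\rho(\gamma)=(1)$. Consequently, for any number of letters, Lemma~\ref{lem:ideal}(1) and (3) show that $I_\rho(\gamma)$ has a unique generator $\delta_\rho$ with constant term $1$. We shall arrange that $\delta_\rho=\prod\theta_\sigma^{d_\sigma(\rho)}$.

Let $\gamma'$ be obtained from $\gamma$ by appending a letter with a new coefficient $t$ to the right end of $\gamma_i$, and let $\delta'_\rho\in R[t]$ be its generator. If the letter has $l\ge0$, then we can keep $\Phi$ and the $\theta_\sigma$, by Lemma~\ref{lem:ideal}(2).

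Suppose that the letter is $u_\beta(t/\zeta_i)$, where $\beta$ is a long root of $G_\sigma$. Apply Lemma~\ref{lem:rank-one}(1) to $h=\Phi^{-1}\gamma_i$; the resulting $\eta\in F$ does not involve $\rho$. Extend scalars to $F[t]$ and multiply all the loops on the left by $(\Phi h(0))^{-1}$. Lemmas~\ref{lem:ideal}(2) and \ref{lem:rank-one}(2) show that $\delta'_\rho$ equals $(1+\eta t)^{d_\sigma(\rho)}$ times an element of $F$. Putting $t=0$ identifies this element, and we obtain
$$
\delta'_\rho=\delta_\rho\,(1+\eta t)^{d_\sigma(\rho)}.
$$
So we replace $\theta_\sigma$ by $\theta_\sigma(1+\eta t)$ and keep the other factors. Taking $\rho=\ad_\sigma$, we see that a positive power of the new $\theta_\sigma$ lies in $R[t]$. Hence $\theta_\sigma$ itself lies in $R[t]$. Finally, (\ref{gauss}) shows that
$$
\Phi'=\Phi\,h(0)\,u_\beta\!\left(\frac{t}{(1+\eta t)(x-x_i)}\right)
$$
has the required property for $\gamma'$ over $F(t)$.
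\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(a) At the identity $\bg=1$, the matrix $C_\rho$ is a direct sum over $a$ of confluent Cauchy matrices. These are square, since $\sum_ik_{ia}=0$. Letting variables coalesce in Cauchy's identity (\ref{cauchy}), we get
\begin{equation}
\det C_\rho(\bx;1)=\pm\prod_{i<j}(x_j-x_i)^{\sum_ak_{ia}k_{ja}}.
\label{at-one}
\end{equation}
It remains to factorize $\tau_\rho(\bg)=\det C_\rho(\bx;\bg)/\det C_\rho(\bx;1)$.

Let $K$ be the function field of $(G')^M$. As $G'$ is split and simply connected, $G'(K)$ is generated by root elements \cite{St}. So each component of the generic point is a product of elements $u_\alpha(f)$ with $f\in K$. Replace these finitely many $f$ by independent indeterminates $y$. We obtain $g_i(\by)\in G'(\C[\by])$ with $g_i(0)=1$, and $g_i(\by)\zeta_i^{\lambda_i}$ is $\zeta_i^{\lambda_i}$ times a product of loops $u_\alpha(y\zeta_i^l)$, where $l=-\langle\alpha,\lambda_i\rangle$.

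Each of these loops is a product of letters with coefficients in $\C[\by]$. Indeed, for $l<0$ we have
$$
u_\alpha(y\zeta^l)=\zeta^{l\alpha^\vee}u_\alpha(y\zeta^{-l})\,\zeta^{-l\alpha^\vee}.
$$
The coroots of the long roots generate the coroot lattice, and $\zeta^{\beta^\vee}$ is a product of letters for long $\beta$ by (\ref{torus}).

By Proposition~\ref{prop:word} and Lemma~\ref{lem:ideal}(1), (4), there are $\theta_\sigma\in\C[\by]$ such that $\tau_\rho(\bg(\by))$ is a nonzero constant times $\prod\theta_\sigma^{d_\sigma(\rho)}$ for every $\rho$. We have $\tau_\rho=1$ at $\by=0$, so we may scale each $\theta_\sigma$ to have value $1$ there. Then all the constants are $1$. Substituting back $y=f$, we get elements $\Theta_\sigma\in K$ with
$$
\tau_\rho=\prod_\sigma\Theta_\sigma^{d_\sigma(\rho)}\qquad\text{for all }\rho .
$$
A positive power of $\Theta_\sigma$ equals $\tau_{\ad_\sigma}$, which is a regular function of the $G_\sigma$-components alone. Since $(G')^M$ is a normal variety, the same is true of $\Theta_\sigma$. Dividing $\Theta_\sigma$ by its value at the identity does not affect the formula, because $\tau_\rho(1)=1$.

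(b) Choose the weight basis so that $(e_a,e_b)=\delta_{b,\bar a}$ for an involution $a\mapsto\bar a$ with $\mu_{\bar a}=-\mu_a$. Match the row $(i,a,s)$ with the column $(i,\bar a,s)$. In position $((i,a,s),(j,\bar b,t))$, the first factor of (\ref{entry}) is $(\rho(g_i)e_{\bar a},\rho(g_j)e_{\bar b})$. It is unchanged when the triples $(i,a,s)$ and $(j,b,t)$ are exchanged, while the second factor changes sign. So $C_\rho$ is skew-symmetric.

The exponents $\sum_ak_{ia}k_{ja}$ are even, since the nonzero weights occur in pairs $\pm\mu$. The number $d_\sigma(\rho)$ has the parity of the number of positive odd weights of $\beta^\vee$. This number is even, because in an orthogonal representation of $\SL_2$ each irreducible summand of even dimension has even multiplicity. Now take the square root of (\ref{general}) on the irreducible variety $(G')^M$, and fix the constant by (\ref{at-one}), noting that $C_\rho(\bx;1)$ has entries in $\mathbb Q(\bx)$.

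(c) Take $g_i=y^{\beta^\vee}$, with $\beta$ a long root of $G_\sigma$, and $g_j=1$ for $j\ne i$. This rescales the rows and columns of $C_\rho(\bx;1)$ with first index $i$, and gives
$$
\tau_\rho=y^{-\sum_ak_{ia}\langle\mu_a,\beta^\vee\rangle}=y^{-d_\sigma(\rho)\langle\beta,\lambda_i\rangle}.
$$
The second equality holds because the reflection in $\beta$ permutes the weights. Hence $\Theta_\sigma=y^{-\langle\beta,\lambda_i\rangle}$ along this curve, and the last assertion follows. The long roots span the same space as all roots, so under our hypothesis no $\Theta_\sigma$ is constant. As the $\Theta_\sigma$ depend on disjoint sets of variables, they are multiplicatively independent modulo constants. This proves the first assertion.
\end{proof}

\section{Proof of the identities in Theorem~\ref{thm:main}}

All these identities are equalities of rational functions, so we may assume that the variables are generic. We need two elementary lemmas. The first relates $V^n$ to a block Cauchy matrix.

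\begin{lemma}\label{lem:loewner}
For $1\le j\le n$, let $g_j\in\SL_r$, let $B_j$ consist of some $b_j$ rows of $g_j^{-1}$, and let $Q_j$ consist of the columns of $g_j$ with the complementary indices. Let $P_i$ be $m_i\times r$ matrices with $\sum m_i+\sum b_j=nr$. Then
$$
\det V^n(\bx,\by;\boldsymbol P,\bB)=\pm\prod_{j<k}(y_k-y_j)^{b_j+b_k-r}\prod_{i,j}(y_j-x_i)^{m_i}\,
\det\left(\frac{P_iQ_j}{x_i-y_j}\right)_{i,j},
$$
where the sign depends only on the sizes and the chosen indices.
\end{lemma}

\begin{proof}
The matrix $V^n$ represents the map $f\mapsto(P_if(x_i),B_jf(y_j))$ on polynomial vectors $f$ of degree less than $n$. Write
$$
f(x)=\sum_jg_j\phi_j\prod_{k\ne j}(x-y_k),\qquad\phi_j\in\C^r .
$$
The map from $(\phi_j)$ to the coefficients of $f$ has determinant $\pm\Delta(\by)^r$. The vector $B_jf(y_j)$ consists of $b_j$ of the coordinates of $\phi_j$, multiplied by $\prod_{k\ne j}(y_j-y_k)$. On the remaining coordinates of $\phi_j$, the map $f\mapsto P_if(x_i)$ has the matrix $\prod_k(x_i-y_k)\cdot P_iQ_j/(x_i-y_j)$. Thus the composite map is block triangular, and the formula follows.
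\end{proof}

The second lemma absorbs the variables $\bz$ and $\bc$.

\begin{lemma}\label{lem:absorb}
For generic $\bz$ and $\bc$ there are $r\times r$ matrices $\Phi(x)$ and $\Psi(x)$ of Laurent polynomials with the following property. For every $n$, and for all $m_i\times r$ matrices $A_i$ with $\sum m_i=nr$,
\begin{align*}
\det V^{p+n}(\bz,\bx;\bc,\bA)&=\det V^p(\bz;\bc)\,\det V^n\bigl(\bx;(A_i\Phi(x_i))_i\bigr),\\
\det W^{p+2n}(\bz,\bx;\bc,\bA)&=\prod_tz_t^n\prod_ix_i^{nm_i}\det W^p(\bz;\bc)\,\det V^n\bigl((x_i+x_i^{-1})_i;(A_i\Psi(x_i))_i\bigr).
\end{align*}
\end{lemma}

\begin{proof}
In the first case, put $\xi=x$, and let $E_j$ be spanned by the vectors $x^le_k$ with $0\le l<p_k+j$. In the second case, put $\xi=x+x^{-1}$, and let $E_j$ be spanned by the vectors $x^le_{2k-1}+x^{p_k-1-l}e_{2k}$ with $-j\le l<p_k+j$; also divide each row belonging to a point $u$ by $u^n$.

In both cases, the columns of the matrix are now the evaluations of the given basis of $E_n$. By our ordering, the basis of $E_0$ comes first. It is followed by blocks $F_0,\dots,F_{n-1}$ of $r$ vectors, where $F_j$ extends the basis of $E_j$ to that of $E_{j+1}$. We have $\xi E_j\subset E_{j+1}$, and $\xi F_j\equiv F_{j+1}$ modulo $E_{j+1}$.

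The determinant belonging to $E_0$ and $(\bz;\bc)$ is nonzero, because $\bz$ and $\bc$ are generic. So we can add elements of $E_0$ to the columns of $F_0$ to obtain a matrix $F(x)$ with $c_tF(z_t)=0$ for all $t$. Then $\xi^jF\equiv F_j$ modulo $E_j$. Replacing $F_j$ by $\xi^jF$ is therefore a unitriangular column operation, and it makes the matrix block triangular. This proves the formulas, with $F$ as $\Phi$ or $\Psi$.
\end{proof}

We treat (d) and (e) first, and then return to (a)--(c).

\begin{proof}[Proof of (\ref{main-d}) and (\ref{main-d2})]
Choose subsets $I_i\subset\{1,\dots,r\}$ with $\#I_i=m_i$ such that every element lies in exactly $n$ of them. (Write the sequence $1,\dots,r$ down $n$ times and cut it into consecutive pieces.) Similarly choose $J_i\subset\{1,\dots,s\}$ with $\#J_i=l_i$, covering every element $n'$ times. After multiplying $g_i$ on the right by a signed permutation matrix, we may assume that $A_i$ consists of the rows of $g_i^{-1}$ indexed by $I_i$, and $A_i^\perp$ of the columns of $g_i$ with the other indices. This affects only signs. We do the same for $h_i$ and $J_i$.

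Put $\epsilon_i=0$ for $i\le n'$ and $\epsilon_i=1$ for $i>n'$. We apply Theorem~\ref{thm:general} to $G=\GL_r\times\GL_s$ and
$$
\lambda_i=\Bigl(\bigl(\chi_{I_i}(a)-\epsilon_i\bigr)_{1\le a\le r},\ \bigl(\chi_{J_i}(b)-1+\epsilon_i\bigr)_{1\le b\le s}\Bigr),
$$
where $\chi$ denotes the indicator function. These cocharacters have sum zero.

The representation $\C^r$ has indices $(1,0)$, and its matrix is $\bigl(A_iA_j^\perp/(x_i-x_j)\bigr)_{i\le n'<j}$. By Lemma~\ref{lem:loewner}, $\Theta_1$ is the quotient of $\det V^n(\bx;\bA)$ by its value at the identity. That value is a product of $r$ ordinary Vandermonde determinants. The representation $\C^s$ is treated in the same way, and we get
$$
\Theta_1=\pm\frac{\det V^n(\bx;\bA)}{\prod_{i<j}(x_j-x_i)^{\#(I_i\cap I_j)}},\qquad
\Theta_2=\pm\frac{\det V^{n'}(\bx;\bB)}{\prod_{i<j}(x_j-x_i)^{\#(J_i\cap J_j)}}.
$$
(If $r$ or $s$ is $1$, the corresponding function is absent and the right-hand side is $\pm1$.)

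The representation $\C^r\otimes\C^s$ has indices $(s,r)$, and $k_{i,(a,b)}=\chi_{I_i}(a)+\chi_{J_i}(b)-1$. Hence its matrix is the negative of the matrix in (\ref{main-d}). Expanding the product gives
$$
\sum_{a,b}k_{i,(a,b)}k_{j,(a,b)}=s\,\#(I_i\cap I_j)+r\,\#(J_i\cap J_j)+e_{ij},
$$
so (\ref{general}) becomes (\ref{main-d}).

Now take $n'=n$, $r=2m$, $s=2l$, $m_i=m$, $l_i=l$, and
$g_i^{-1}=\left(\begin{smallmatrix}I&X_i\\0&I\end{smallmatrix}\right)$,
$h_i^{-1}=\left(\begin{smallmatrix}I&Y_i\\0&I\end{smallmatrix}\right)$.
Then $A_iA_j^\perp=X_i-X_j$, $B_iB_j^\perp=Y_i-Y_j$ and $e_{ij}=-2ml$. For symmetric $X_i$ and $Y_i$ the matrix is skew-symmetric, and taking square roots gives (\ref{main-d2}) up to a constant factor. To find this factor, put $X_i=a_iI$ and $Y_i=b_iI$. Then use (\ref{okada}) and the formula $\Pf(S\otimes I_k)=(-1)^{n\binom k2}(\Pf S)^k$ for $S$ of order $2n$.
\end{proof}

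\begin{proof}[Proof of (\ref{main-e})]
On $\C e\oplus\C^N\oplus\C f$ consider the quadratic form $Q(ae+u+bf)=ab-q(u)$. For $v=ae+u+bf$, put
$$
\phi(v)=\begin{pmatrix}aI&\Gamma(u)\\\Gamma'(u)&bI\end{pmatrix},\qquad
\phi'(v)=\begin{pmatrix}bI&-\Gamma(u)\\-\Gamma'(u)&aI\end{pmatrix}.
$$
Then $\phi(v)\phi'(v)=\phi'(v)\phi(v)=Q(v)I$. So the even Clifford algebra of $Q$ acts on $\C^{2m}$ by $vv'\mapsto\phi(v)\phi'(v')$. This gives a representation $S$ of the even Clifford group $G=\mathrm{GSpin}(Q)$, whose derived group $\mathrm{Spin}(N+2)$ is simple and simply connected.

The vector representation, given by conjugation, is orthogonal and has index $2$. The representation $S$ is a sum of spin or half-spin representations, so the coroot of a long root has the weights $1,0,0,-1$ on it equally often. Hence $S$ has index $m/2$.

Fix $u_0$ with $q(u_0)=1$, and consider the elements
$$
\lambda(y)=y\,ef+fe\in G,\qquad T(u)=1-eu\in G',\qquad w=(e-f)u_0\in G'.
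$$
They act in $S$ by
$$
\begin{pmatrix}yI&0\\0&I\end{pmatrix},\qquad
\begin{pmatrix}I&\Gamma(u)\\0&I\end{pmatrix},\qquad
\begin{pmatrix}0&-\Gamma(u_0)\\\Gamma'(u_0)&0\end{pmatrix}.
$$
In the vector representation, $\lambda$ has the weights $1,0,-1$ on $e$, $\C^N$, $f$; the element $T(u)$ sends $f$ to $f+u+q(u)e$; and $w$ exchanges $e$ and $f$.

Apply Theorem~\ref{thm:general} with $M=2n$ and
$$
\lambda_i=\lambda,\quad g_i^{-1}=T(u_i)\quad(i\le n),\qquad
\lambda_i=-\lambda,\quad g_i^{-1}=wT(u_i)\quad(i>n).
$$
We may compute $C_\rho$ in any basis of eigenvectors of $\lambda$, since a change of such a basis multiplies it on both sides by constant invertible matrices. We write $\doteq$ for equality up to a nonzero factor independent of $u_1,\dots,u_{2n}$.

For $i\le n$, the first $m$ rows of $S(g_i^{-1})$ are $\widehat X_i$. For $i>n$, its last $m$ rows are $\Gamma'(u_0)\widehat X_i$. So Lemma~\ref{lem:loewner} and (\ref{general}) give
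$$
\det V^n(\bx;\widehat{\boldsymbol X})\doteq\Theta^{m/2}.
$$
In the vector representation, $g_i$ sends the basis vector of $\lambda_i$-weight $-1$ to the null vector $v_i=f-u_i+q(u_i)e$. The pairing of $v_i$ and $v_j$ is $Q(v_i+v_j)=q(u_j-u_i)$. So Theorem~\ref{thm:general}(b) gives
$$
\Pf\left(\frac{q(u_j-u_i)}{x_j-x_i}\right)\doteq\Theta .
$$
Thus (\ref{main-e}) holds up to a factor independent of the $u_i$. For $u_i=a_iu_0$, both sides equal $\det V(\bx;\ba)^m$, by (\ref{okada}) and $\det\Gamma(u_0)=1$. Hence the factor is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (a), (b) and (c)]
First let $p=0$. For (a), complete each $B_j$ by a first row to a matrix $g_j^{-1}\in\SL_r$, and apply Lemma~\ref{lem:loewner} with $P_i=a_i$. The first column $Q_j$ of $g_j$ consists of cofactors, so $a_iQ_j=\det\left(\begin{smallmatrix}a_i\\B_j\end{smallmatrix}\right)$. This proves (\ref{main-a}) up to sign. To check the sign, multiply by $\prod_j(y_j-x_j)$ and put $y_j=x_j$. The large determinant on the right becomes $\Delta(\bx)^r\prod_j\det\left(\begin{smallmatrix}a_j\\B_j\end{smallmatrix}\right)$, and both sides reduce to $\prod_j\det\left(\begin{smallmatrix}a_j\\B_j\end{smallmatrix}\right)$.

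For (b), note that multiplying $A_i$ on the left by a $2\times2$ matrix multiplies both sides by its determinant. So we may assume $A_i=\widehat X_i$, and the identity becomes (\ref{twobytwo}). This is the case $N=4$, $m=2$ of (\ref{main-e}), in which $q=\det$, $\Gamma(u)=u$, and $\Gamma'(u)$ is the adjugate of $u$.

For general $p$, apply the first formula of Lemma~\ref{lem:absorb} to the entries and to the large determinant. After cancelling $\det V^p(\bz;\bc)^n$, we are left with the case $p=0$.

For (c), use the second formula of Lemma~\ref{lem:absorb} and the relation
$$
(v-u)(1-uv)=-uv\bigl((v+v^{-1})-(u+u^{-1})\bigr).
$$
Put $Z=-\prod_tz_t\cdot\det W^p(\bz;\bc)$. We compare with the case $p=0$ of (a) and (b) at the points $x_i+x_i^{-1}$ and $y_j+y_j^{-1}$. In the determinant identity, the $(i,j)$ entry acquires the factor $Zy_j^{r-2}$ and the right-hand side acquires the factor $Z^n\prod_jy_j^{r-2}$. In the Pfaffian identity, the corresponding factors are $Zx_ix_j$ and $Z^n\prod_ix_i$. In each case the two sides change by the same factor.
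\end{proof}

\begin{remark}\label{rem:limit}
The number of blocks in (\ref{main-b}) cannot be raised. Take $n=2$ and the four $m\times2m$ matrices $(0,I)$, $(I,0)$, $(I,I)$, $(I,X)$. All blocks of $V^2$ commute, and its determinant is
$$
\pm\det\bigl((x_4-x_1)(x_3-x_2)X-(x_3-x_1)(x_4-x_2)I\bigr).
$$
As $\bx$ varies, this determines the characteristic polynomial of $X$. The six determinants $\det V^1(x_i,x_j;A_i,A_j)$ depend only on $\det X$ and $\det(X-I)$. Hence, for $m\ge3$, no function of $\bx$ and these six determinants equals $\det V^2$.
\end{remark}

\section{Application to skew Schur functions}

In \cite[Section~7]{IOTZ}, a product of two Schur functions of rectangular shape is written as a Pfaffian. The identity (\ref{twobytwo}) lets us join the two rectangles. Let $h_k$ be the complete symmetric function, with $h_k=0$ for $k<0$, and let $\bx=(x_1,\dots,x_{2n})$.

\begin{prop}\label{prop:h}
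For integers $e_{kl}$ and alphabets $\bz^{kl}$ $(1\le k,l\le2)$, we have
\begin{multline*}
\Pf\Bigl((x_j-x_i)\det\bigl(h_{e_{kl}+n-1}(x_i,x_j,\bz^{kl})\bigr)_{1\le k,l\le2}\Bigr)_{1\le i,j\le2n}\\
=\Delta(\bx)\det\bigl(h_{e_{kl}-a+b}(\bx,\bz^{kl})\bigr)_{(k,a),(l,b)},
\end{multline*}
where $1\le k,l\le2$ and $0\le a,b<n$.
\end{prop}

\begin{proof}
Put $X_i=\bigl(h_{e_{kl}+n}(x_i,\bz^{kl})\bigr)_{k,l}$ in (\ref{twobytwo}). Since $h_E(y,\bz)-h_E(x,\bz)=(y-x)h_{E-1}(x,y,\bz)$, the left-hand side is the required Pfaffian.

To compute the right-hand side, multiply $V^n(\bx;\widehat{\boldsymbol X})$ on the left by
$$
\left(\frac{x_i^a}{\prod_{j\ne i}(x_i-x_j)}\right)_{0\le a<2n,\ 1\le i\le2n}\otimes I_2,
$$
whose determinant is $\Delta(\bx)^{-2}$. We use $\sum_ix_i^c/\prod_{j\ne i}(x_i-x_j)=h_{c-2n+1}(\bx)$ for $c\ge0$. The column block $x_i^bI$ becomes $h_{a+b-2n+1}(\bx)I$. These blocks vanish for $a<n$, and for $a\ge n$ they form an antitriangular matrix with $I$ on the antidiagonal. For $a<n$, the column block $x_i^bX_i$ becomes $\bigl(h_{e_{kl}+a+b-n+1}(\bx,\bz^{kl})\bigr)_{k,l}$.

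Permutations of $2\times2$ blocks are even. So, after replacing $a$ by $n-1-a$, we obtain
$$
\det V^n(\bx;\widehat{\boldsymbol X})=\Delta(\bx)^2\det\bigl(h_{e_{kl}-a+b}(\bx,\bz^{kl})\bigr).
\qedhere
$$
\end{proof}

If $e_{21}<-n$, the last determinant is block triangular. We then recover the Pfaffian of \cite{IOTZ} for $s_{(e_{11}^n)}(\bx,\bz^{11})\,s_{(e_{22}^n)}(\bx,\bz^{22})$. In general we have the following formula, in which $\lambda$ and $\mu$ denote partitions.

\begin{corollary}
For partitions $(\lambda_1,\lambda_2)$ and $(\mu_1,\mu_2)$ and any alphabet $\bz$, we have
\begin{multline*}
\Pf\Bigl((x_j-x_i)\,s_{(\lambda_1+2n-2,\,\lambda_2+n-1)/(\mu_1+n-1,\,\mu_2)}(x_i,x_j,\bz)\Bigr)_{1\le i,j\le2n}\\
=\Delta(\bx)\,s_{(\lambda_1^n,\lambda_2^n)/(\mu_1^n,\mu_2^n)}(\bx,\bz).
\end{multline*}
\end{corollary}

\begin{proof}
Take $\bz^{kl}=\bz$ and $e_{kl}=\lambda_k-\mu_l+n(l-k)$ in Proposition~\ref{prop:h}. Then apply the Jacobi--Trudi formula $s_{\lambda/\mu}=\det(h_{\lambda_i-\mu_j-i+j})$ \cite[I, (5.4)]{M} on both sides.
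\end{proof}

\end{document}
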